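\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{The $\mathbb{Z}/2$-cohomology ring of moduli spaces of real vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hg}{\hat g}
\newcommand{\hd}{\hat d}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
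\DeclareMathOperator*{\Res}{Res}

\begin{document}
\baselineskip=16pt

\begin{abstract}
We determine the $\Z/2$-cohomology ring of the moduli space of stable real vector bundles over a real curve, for all coprime ranks and degrees and all topological types. We give tautological generators and a closed formula, of Vafa--Intriligator type, for all of their intersection numbers. When rank and degree are not coprime, the same formula determines the equivariant cohomology ring of the semistable locus. As an application, these Lagrangian moduli spaces are shown to be relatively spin in every rank. MSC 14H60, 14P25, 55R40.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $(\Sigma,\sigma)$ be a \emph{real curve} of genus $g\geq 2$, that is, a compact Riemann surface with an antiholomorphic involution. Its fixed locus consists of $a\geq 0$ circles $S_1,\dots,S_a$. A \emph{real bundle} is a complex vector bundle $E\to\Sigma$ with an antilinear involution $\tau$ covering $\sigma$. By Biswas--Huisman--Hurtubise \cite{BHH}, a $C^\infty$ real bundle of rank $r$ is determined by its \emph{type} $\delta=(d,\eps)$. Here $d$ is the degree, $\eps_k\in\{0,1\}$ is the value of $w_1(E^\tau)$ on $S_k$, and $|\eps|:=\sum\eps_k$ has the parity of $d$.

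The real gauge group $\G$ acts on the contractible space $C(r,\delta)$ of real holomorphic structures and on its semistable locus. Put
$$B=C(r,\delta)_{h\G}\simeq B\G,\qquad B_{ss}=C_{ss}(r,\delta)_{h\G},\qquad M=C_{ss}(r,\delta)/\G,$$
and write $B(r,\delta)$, etc., when necessary. If $\gcd(r,d)=1$, then $M$ is a closed manifold of dimension $r^2(g-1)+1$. It is a component of the real locus of the complex moduli space $M_\Sigma(r,d)$, and so a Lagrangian submanifold \cite{BHH,Sch}. The remaining components parametrize quaternionic bundles, and each is isomorphic to some $M(r,\delta')$ \cite[\S 1.2]{B14}.

Baird \cite{B14} and Liu--Schaffhauser \cite{LS} computed the $\Z/2$-Betti numbers of $B$, of $B_{ss}$ and, in the coprime case, of $M$. Over the complex numbers the corresponding theorem of Atiyah--Bott \cite{AB} was the first step toward the cohomology ring. That ring was determined by their generators together with the intersection numbers, which were found by Thaddeus \cite{Th} in rank two and by Witten \cite{W92} and Jeffrey--Kirwan \cite{JK} in general.

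A real counterpart of this theory was anticipated in \cite{BHH}, but little has been known about products. Baird \cite{B16} computed most of the rank two rings in characteristic different from $2$. Baird--Hu \cite{BH} described the rank two moduli spaces of hyperelliptic curves and identified them in genus two. Recently Dal Molin--Neumann \cite{DN} described the $\Z/2$-cohomology algebra of $B$ when $\Sigma^\sigma$ disconnects $\Sigma$. We know of no earlier computation of the ring $H^*(M;\Z/2)$ in arbitrary genus, even in rank two. It is not a reduction of the complex ring: the Chern classes of the universal bundle at a real point restrict to squares, and components with equal Betti numbers can have different rings (\S\ref{example}).

In this paper we determine the ring for all ranks and all topological types.

\subsection{The main results}\label{results}

As in \cite[\S 6.1]{B14}, add to $S_1,\dots,S_a$ disjoint circles $S_{a+1},\dots,S_n$ on which $\sigma$ is antipodal, so that the $n$ circles cut $\Sigma$ into two halves $\Sigma_h$ and $\sigma\Sigma_h$. The genus $\hg$ of $\Sigma_h$ satisfies $2\hg+n=g+1$. Put $\eps_k=0$ for $a<k\leq n$. Choose loops $\gamma_1,\dots,\gamma_{2\hg}$ forming a standard system of handles of $\Sigma_h$, with $\gamma_l$ dual to $\gamma_{l+\hg}$.

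The universal real bundle $\E\to\Sigma\times B$ gives $g+1$ $\R$-vector bundles over $S^1\times B$:
$$V_k=\begin{cases}\E^\tau\to S_k\times B, & k\leq a,\\ \E/\tau\to (S_k/\sigma)\times B, & a<k\leq n,\\ \E\to\gamma_{k-n}\times B, & n<k\leq g+1.\end{cases}$$
It also has a real index bundle $\ind\E=H^0(\E)^\tau-H^1(\E)^\tau$, of rank $\chi=d+r(1-g)$. With $\omega$ the generator of $H^1(S^1)$, define the \emph{tautological classes} by
$$w_j(V_k)=w_{j,k}+\omega\,\bar w_{j,k},\qquad f_j=w_j(\ind\E).$$

\begin{thm}\label{thmA}
For every real curve, rank and type:
\begin{itemize}
\item[(a)] The tautological classes generate $H^*(B)$ and $H^*(B_{ss})$.
\item[(b)] Restriction to direct sums of line bundles,
$$H^*(B(r,\delta))\longrightarrow\prod_{\delta_1+\dots+\delta_r=\delta}\ \bigotimes_{i=1}^r H^*(B(1,\delta_i)),$$
is injective.
\end{itemize}
\end{thm}

The target of this map and the images of the generators are given explicitly by Corollary \ref{rankone} and Proposition \ref{line}. Theorem \ref{thmA} therefore determines $H^*(B\G)$ as an algebra over the Steenrod algebra.

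To state the intersection formula we collect monomials in a generating function. Fix $p\geq1$. Let $R$ be the commutative $\F_2$-algebra on variables $t_{k,\rho}$ and $\eta_{k,\rho}$, for $0\leq k\leq g+1$ and $1\leq\rho\leq p$, with relations $t_{k,\rho}^p=\eta_{k,\rho}^2=0$. Put
$$\Theta=\prod_{\rho=1}^p\Big[\Big(\sum_j t_{0,\rho}^jf_j\Big)\prod_{k=1}^{g+1}\sum_j t_{k,\rho}^j\,(w_{j,k}+\eta_{k,\rho}\bar w_{j,k})\Big]\in H^*(B)\otimes R.$$
Every monomial in the tautological classes is a coefficient of $\Theta$ once $p$ is large. Fix an odd integer $N>r$ and an integer $m$, and set
\begin{gather*}
u_k=\prod_\rho(1+t_{k,\rho}x),\qquad v_k=\prod_\rho\big(1+t_{k,\rho}(x+\eta_{k,\rho})\big),\\
\psi_l=\sum_\rho\frac{t_{n+l,\rho}^2\,\eta_{n+l,\rho}}{1+t_{n+l,\rho}^2x^2},\qquad F=x^Nu_0.
\end{gather*}
A prime denotes $d/dx$. In characteristic two, derivatives and squares are functions of $c=x^2$, so we may define
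\begin{equation}\label{Z}
\begin{split}
Z(c)=\frac{q^{1-g}}{c^m\,(F')^2}&\prod_{k\leq a}\big((Fu_k)'+z_kv_k'\big)\prod_{a<k\leq n}(Fu_kv_k)'\\
&\times\prod_{k>n}u_k^2\ \prod_{l\leq\hg}\big((F')^2+q\,\psi_l\psi_{l+\hg}\big).
\end{split}
\end{equation}
The variables $q,z_1,\dots,z_a$ satisfy $z_k^2=q$. They record the type through the monomials
$$z^\delta=q^{-\hd}z_1^{\eps_1}\cdots z_a^{\eps_a},\qquad \hd=(d+|\eps|)/2,$$
for which $z^{\delta+\delta'}=z^\delta z^{\delta'}$. The equation $F^2=q$ has $N$ solutions $c_1,\dots,c_N$ in $R\otimes\overline\F_2((q^{1/N}))$, one lifting each $N$th root of $q$.

Call $(N,m)$ \emph{admissible} for $(r,\delta)$ if $\kappa:=2rm-N\chi$ satisfies
\begin{equation}\label{adm}
\kappa>r^2(g-1),\qquad N>r\big(\kappa+r^2(g-1)\big).
\end{equation}
For any $N$ we can place $\kappa$ in any interval of length $2r$, so there are admissible pairs with $\kappa$ arbitrarily large.

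When $\gcd(r,d)=1$, choose $\nu\in H^1(B)$ that is nonzero on the classifying space of the scalars $\R^*\subset\G$. One may take $\nu=f_1$ if $r$ is even. If $r$ is odd, one may take $w_{1,1}$ when $a>0$ and $\bar w_{2,1}$ when $a=0$. Let $\xi$ be the $\R$-line bundle with $w_1(\xi)=\nu$. The scalar $-1$ acts trivially on $\E\otimes\xi$, which therefore descends from $B_{ss}$ to a universal family $\E_0$ on $M$. For $\alpha\in H^*(B)$ put $\alpha^0=\alpha(\E\otimes\xi)$. It is computed from $\alpha$ by the rule $w(V\otimes\xi)=\sum_jw_j(V)(1+\nu)^{\operatorname{rk}V-j}$.

\begin{thm}\label{thmB}
There are linear functionals $I_\delta:H^*(B(r,\delta))\to\Z/2$, depending on $(N,m)$, such that
\begin{equation}\label{VI}
\sum_\delta I_\delta(\Theta)\,z^\delta=\sum_{\substack{J\subset\{1,\dots,N\}\\ |J|=r}}\ \prod_{i\in J}Z(c_i)\prod_{\substack{i<j\\ i,j\in J}}(c_i+c_j)^{1-g}.
\end{equation}
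If $(N,m)$ is admissible for $(r,\delta)$, then $I_\delta$ has the following properties.
\begin{itemize}
\item[(a)] A class $\alpha\in H^*(B)$ of degree at most $\kappa/r-r$ vanishes in $H^*(B_{ss})$ if and only if $I_\delta(\alpha\beta)=0$ for all $\beta\in H^*(B)$.
\item[(b)] If $\gcd(r,d)=1$, then the tautological classes of $\E_0$ generate $H^*(M)$, and for every $\alpha\in H^*(B)$,
$$\int_M\alpha(\E_0)=I_\delta\big(\alpha^0\,\nu^{\kappa-1}\big).$$
\end{itemize}
\end{thm}

By Poincar\'e duality, $H^*(M)$ is thus the polynomial ring on the tautological classes modulo the radical of an explicit pairing. Part (a) gives the same description of $H^*(B_{ss})$ in every rank and degree. We do not extract a minimal set of relations.

Baird \cite{B17} left open whether these Lagrangians are relatively spin, the condition used to define their Floer theory over $\Z$. The rank two case was proved in \cite{BH}.

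\begin{cor}\label{spin}
Let $\gcd(r,d)=1$, and let $\mathbb U_o$ be the restriction of a universal bundle to $\{o\}\times M_\Sigma(r,d)$, where $o\in\Sigma$. Then
$$w(TM)=c(\wedge^2\mathbb U_o)^{g-1}|_M\pmod 2.$$
Hence $M$ and its fixed determinant submanifolds are relatively spin, and they are spin if $r$ or $g$ is odd.
\end{cor}

\subsection{The Quot scheme argument}

The idea of computing on moduli spaces of bundles by way of Quot schemes goes back to Witten \cite{W95}. Marian \cite{Ma} showed that intersection numbers can be transferred to the Quot scheme of $\mathcal O^N$ for large $N$, and Marian--Oprea \cite{MO1,MO2} evaluated them there by torus localization. In \cite{MO2} numbers on the moduli space are recovered as leading coefficients in $N$, which involves denominators and has no meaning mod $2$.

We use a variant that is exact at finite $N$. For a general real bundle $W$ of large rank, the real Quot scheme of $W$ is a closed manifold approximating $B_{ss}$. In the coprime case it is a projective bundle over $M$. Its cohomology is tautological by the diagonal argument of Ellingsrud--Str\o mme and Beauville \cite{ES,Be}. We then degenerate $W$ to a sum of line bundles and localize with respect to $(\Z/2)^N$. The fixed loci are governed by the real Picard torus, and their contributions factor over the circles and handles of $\Sigma_h$. This produces (\ref{Z}).

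\subsection{Summary}

In \S\ref{sec:index} we compute the tautological classes of line bundles, and in \S\ref{sec:gen} we prove Theorem \ref{thmA}(a). In \S\ref{sec:quot} we define the functionals and relate them to $B_{ss}$ and $M$. Formula (\ref{VI}) is proved in \S\ref{sec:loc}. In \S\ref{sec:rings} we finish the proofs and work out genus two. Mod $2$ localization is reviewed in the appendix.

\textbf{Notation:} Singular cohomology has $\Z/2$ coefficients, and $e$ is the mod $2$ Euler class. We put $w_t=\sum t^jw_j$ and $X_{hG}=EG\times_GX$. A family $E$ of real bundles over $X$ has a classifying map $X\to B$, and $\alpha(E)$, or just $\alpha$, is the pull-back of $\alpha\in H^*(B)$. We fix a non-real point $o\in\Sigma$.

\section{Index bundles}\label{sec:index}

Real Cauchy--Riemann operators form an affine space, so the index of a family in $KO(X)$ depends only on the underlying topological family. We may assume $X$ is a finite complex. In this section real curves may be disconnected. A pair of components exchanged by $\sigma$ contributes the complex index of one of them, regarded as an $\R$-bundle. We need a standard form of excision.

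\begin{lem}\label{surgery}
Let $S\subset\Sigma$ be a circle disjoint from $\sigma S$. Suppose that a family $E$ is identified on $S\times X$ with the pull-back of a complex vector bundle $V\to X$. Cut $\Sigma$ along $S$ and $\sigma S$, cap off with four discs, and extend $E$ over them by $V$ and $\overline V$. The resulting family $E'$ satisfies $\ind E=\ind E'-V$ in $KO(X)$.
\end{lem}

\begin{proof}
Adjoin to $\Sigma$ a copy of $\C P^1$ carrying $V$, together with its conjugate. This adds $V$ to the index. Identify an annulus $A$ around $S$ conformally with an annulus $A'\subset\C P^1$, and identify the families over them. The capped surface is obtained by cutting $A$ and $A'$ and regluing crosswise, and likewise on the conjugates.

Choose a map $A\to U_2$ that is the identity near one end and the transposition matrix near the other. Apply it to pairs of sections over $A\sqcup A'$, and apply its conjugate over $\sigma A\sqcup\sigma A'$. This identifies the real sections before and after regluing, and likewise the $(0,1)$-forms. It intertwines the Cauchy--Riemann operators up to terms of order zero, so the indices agree.
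\end{proof}

\subsection{Line bundles}

The real gauge group of a line bundle over $S_k$ is homotopy equivalent to $\{\pm1\}$. This is clear for $k\leq a$. For $k>a$, a map $\varphi:S^1\to\C^*$ with $\varphi(-z)=\overline{\varphi(z)}$ has winding number zero. So $\varphi=\exp h$ with $h(-z)-\overline{h(z)}\in2\pi i\Z$ constant. The parity of this integer distinguishes two contractible components, which contain $1$ and $-1$.

Consequently a family $L$ of real line bundles restricts on $S_k\times X$ to a fixed bundle tensored with an $\R$-line bundle $\xi_k\to X$. Put
$$x_k=w_1(\xi_k),\qquad b_l=c_1(L)/[\gamma_l],\qquad c=c_1(L_o)\pmod 2.$$
Then $x_k^2=c$, because $L_o\cong\xi_k\otimes\C$. Also $b_l^2=0$, because $b_l$ is the reduction of an integral class of degree one.

\begin{prop}\label{line}
For a family $L$ of type $\delta$,
$$w(V_k)=\begin{cases}1+x_k+\eps_k\omega,&k\leq a,\\ (1+x_k)(1+x_k+\omega),&a<k\leq n,\\ 1+c+\omega b_{k-n},&k>n,\end{cases}$$
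and
\begin{equation}\label{indL}
w(\ind L)=(1+c)^{\hd-g}\prod_{k\leq n,\ \eps_k=0}(1+x_k)\prod_{l\leq\hg}(1+c+b_lb_{l+\hg}).
\end{equation}
\end{prop}

\begin{proof}
For $a<k\leq n$ the quotient of the trivial real line bundle by $\tau$ is the sum of a trivial line and a M\"obius band. The other two cases of the first formula are immediate.

For (\ref{indL}), apply Lemma \ref{surgery} to a circle in $\Sigma_h$ parallel to each $S_k$, with $V=\xi_k\otimes\C$. We obtain a closed surface $\hat\Sigma$ of genus $\hg$, its conjugate, and $n$ invariant spheres. On the $k$th sphere the family is a fixed real line bundle tensored with $\xi_k$. Its degree is congruent to $\eps_k$ mod $2$, and we choose the trivialization along the cut to make it equal to $\eps_k$. Its index is then $(\eps_k+1)\xi_k$, so
$$\ind L=\ind_\C(L|_{\hat\Sigma})-\sum_{\eps_k=0}\xi_k.$$
The degree on $\hat\Sigma$ is $(d-|\eps|)/2$. By the formula for Picard bundles \cite[Ch.~VII, VIII]{ACGH}, the first term has total Chern class
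$$(1+c)^{(d-|\eps|)/2+1-\hg}\prod_{l\leq\hg}\Big(1-\frac{b_lb_{l+\hg}}{1+c}\Big).$$
This holds integrally, since the universal base $\mathrm{Jac}(\hat\Sigma)\times BU_1$ has no torsion in its cohomology. Now use $(1+x_k)^{-1}=(1+x_k)/(1+c)$ and $2\hg+n=g+1$.
\end{proof}

The dual $L^*$ has the same classes $x_k,b_l$, and has $|\eps|-\hd$ in place of $\hd$. Hence
\begin{equation}\label{dual}
w(\ind L)\,w(\ind L^*)=(1+c)^{1-g}.
\end{equation}
For a polynomial $h(x)$ define
\begin{equation}\label{bracket}
h[\delta]=(h^2)^{\hd-g}\prod_{k\leq n,\ \eps_k=0}h(x_k)\prod_{l\leq\hg}\big(h^2+(h')^2\,b_lb_{l+\hg}\big),
\end{equation}
where $h^2$ and $h'$ are read as functions of $c$. This expression is multiplicative in $h$. Formula (\ref{indL}) says that $w_t(\ind L)=(1+tx)[\delta]$.

\section{Generators for real gauge groups}\label{sec:gen}

\begin{proof}[Proof of Theorem \ref{thmA}(a)]
The map $H^*(B)\to H^*(B_{ss})$ is onto because the real Harder--Narasimhan stratification is equivariantly perfect \cite[Thm.~3.3]{B14}. So it suffices to treat $B$, which is a component of the space of equivariant maps $\Sigma\to BU_r$ \cite[Prop.~5.1]{B14}. For $k\leq n$ let $B_k$ be the corresponding component of the space of equivariant maps $S_k\to BU_r$. For $k>n$ let $B_k=\mathrm{Maps}(\gamma_{k-n},BU_r)$.

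\emph{Circles.} Evaluation at a point fibres $B_k$ over $BO_r$ with fibre $SO_r$ if $k\leq a$, and over $BU_r$ with fibre $U_r$ otherwise. The classes $w_{j,k}$ generate the cohomology of the base. On the fibre, $V_k$ has as clutching function a translate of the inclusion of $SO_r$ or $U_r$ in an orthogonal group. So $\bar w_{j,k}$ restricts to the pull-back of the cohomology suspension of $w_j$. Suspensions are primitive, so the translation has no effect in positive degrees. The suspensions of $w_2,\dots,w_r$ generate $H^*(SO_r)$, and those of $w_{2j}=c_j$ generate $H^*(U_r)$.

By Leray--Hirsch, $H^*(B_k)$ is generated by the $w_{j,k}$ and $\bar w_{j,k}$, and is free over the cohomology of the base. Since $H^*(BO_r)$ is free over $H^*(BU_r)$, every $H^*(B_k)$ is free over $H^*(BU_r)$.

\emph{The $1$-skeleton.} Base the loops $\gamma_l$ at a point of $S_1$, and join this point by arcs to $S_2,\dots,S_n$. Together with the $S_k$ they form a graph $\Gamma$ whose complement in $\Sigma_h$ is one $2$-cell. The relevant component $B'$ of the space of equivariant maps $\Gamma\cup\sigma\Gamma\to BU_r$ is the homotopy fibre product of the $B_k$ over $BU_r$. By freeness and the Eilenberg--Moore spectral sequence, $H^*(B')$ is the tensor product of the $H^*(B_k)$ over $H^*(BU_r)$.

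\emph{The $2$-cell.} The fibre of $B\to B'$ is the component of $\Omega^2BU_r$ singled out by the degree, so it is $\Omega SU_r$. By Lemma \ref{surgery}, $\ind\E$ restricts on it to a trivial bundle plus the complex index of the family on $\C P^1$ with clutching functions in $\Omega SU_r$. This index is the Bott map $\Omega SU_r\to\Omega SU\simeq BU$, which is surjective on cohomology (compare \cite[\S2]{AB}). Hence the $f_{2j}$ generate the cohomology of the fibre, and Leray--Hirsch completes the proof.
\end{proof}

\begin{cor}\label{rankone}
For every $\delta$, the ring $H^*(B(1,\delta))$ is
$$H:=\F_2[c,x_1,\dots,x_n,b_1,\dots,b_{2\hg}]/(x_k^2+c,\ b_l^2).$$
\end{cor}

\begin{proof}
The ring $H$ surjects onto it by Theorem \ref{thmA}(a) and Proposition \ref{line}. Both have Poincar\'e series $(1+t)^g/(1-t)$, by \cite[Thm.~6.1]{B14}.
\end{proof}

The square-free monomials in the $x_k$ and $b_l$ are a basis of $H$ over $\F_2[c]$. Let
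$$\Tr:H\to\F_2[c]$$
be the coefficient of $x_1\cdots x_nb_1\cdots b_{2\hg}$. It commutes with the substitution $x_k\mapsto x_k+s$, $c\mapsto c+s^2$, for any scalar $s$.

Taking $\nu=x_1$ gives a universal family $L_0$ on the torus $M(1,\delta)$. The cohomology of this torus is generated by the $g$ square-zero classes $x_k+x_1$ $(k\geq2)$ and $b_l$, so their product is the class of a point.

\section{Real Quot schemes}\label{sec:quot}

\subsection{Virtual integrals}

Let $W$ be a real holomorphic bundle of rank $N$. Let $Q(W)$ be the space of $\tau$-invariant subsheaves $E\subset W$ of rank $r$ and type $\delta$. It is open and closed in the real locus of a Quot scheme, so it is compact.

Choose a real effective divisor $D$ so large that $H^1(E^*\otimes W(D))=0$ for all $E$ in the complex Quot scheme. The subsheaves $E\subset W(D)$ of rank $r$ and degree $d$ with $H^1(E^*\otimes W(D))=0$ form a smooth variety, because the obstruction space $\Ext^1(E,W(D)/E)$ is a quotient of that group. Let $\U$ be the manifold of its real points of type $\delta$.

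The vector bundle $\V=\Hom(E,W(D)/W)^\tau$ over $\U$ has a tautological section with zero set $Q(W)$. This section gives a relative Euler class $e_Q\in H^*(\U,\U\setminus Q(W))$. Define
$$I_W(\alpha)=\int_\U\alpha(E)\,e_Q,\qquad\alpha\in H^*(B).$$
The tangent bundle of $\U$ is $\Hom(E,W(D)/E)^\tau$, so
\begin{equation}\label{tvir}
T\U-\V=\ind(E^*\otimes W)-\ind(E^*\otimes E).
\end{equation}

\begin{lem}\label{deform}
Let $W^0$ and $W^1$ be the ends of a smooth path in the real locus of a smooth real variety parametrizing bundles on $\Sigma$. Then $I_{W^0}=I_{W^1}$ for all sufficiently large $D$.
\end{lem}

\begin{proof}
The relative Quot scheme is proper, so one $D$ serves for the whole family. The relative version of the variety above is smooth over the base. Pulling its real locus back to the path gives a manifold with boundary $\U^0\sqcup\U^1$. The class $\alpha\,e_Q$ extends over it with compact support.
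\end{proof}

Choose integers $m_1,\dots,m_N$ with sum $m$, and put
\begin{equation}\label{split}
W^0=\bigoplus_{j=1}^NW_j,\qquad W_j=\mathcal O\big((m_j+g-1)(o+\sigma o)\big).
\end{equation}
We define $I_\delta=I_{W^0}$. Formula (\ref{VI}) will show that it depends neither on the $m_j$ nor on the large divisor $D$. By Riemann--Roch, $\chi(E^*\otimes W^0)=\kappa$.

\subsection{Subsheaves of a general bundle}

Assume (\ref{adm}), and put $\mu=d/r$.

\begin{lem}\label{general}
The bundle $W^0$ can be joined, as in Lemma \ref{deform}, to a real bundle $W$ such that
\begin{itemize}
\item[(i)] every nonzero complex subsheaf of rank at most $r$ has slope at most $\mu$;
\item[(ii)] $H^1(E^*\otimes W)=0$ for every semistable $E$ of slope $\mu$ and rank at most $r$.
\end{itemize}
\end{lem}

\begin{proof}
We use the classical dimension count (compare \cite{La}). Write $\chi(A,A')=\chi(A^*\otimes A')$. The stack of extensions of bundles $0\to A\to W\to A'\to0$, with fixed ranks and degrees, has dimension
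$$-\chi(A,A)-\chi(A',A')-\chi(A',A)=-\chi(W,W)+\chi(A,A').$$
The stack of all $W$ has dimension $-\chi(W,W)$. So the bundles admitting such an extension with $\chi(A,A')<0$ lie in countably many substacks of positive codimension.

If (i) fails, there is a subbundle $A$ of rank $r'\leq r$ and slope $\mu'>\mu$. Since $r'(\mu'-\mu)\geq1/r$,
$$\chi(A,A')=\frac{\kappa r'}{r}-Nr'(\mu'-\mu)+r'^2(g-1)\leq\kappa-\frac Nr+r^2(g-1)<0.$$
If (ii) fails, Serre duality gives a nonzero map $W\to E\otimes K_\Sigma$. Its image $A'$ has rank $r'\leq r$ and slope at most $\mu+2g-2$. With $A$ the kernel,
$$\chi(A,A')=\chi(W,A')+r'^2(g-1)\leq-\frac{\kappa r'}{r}+r'^2(g-1)<0.$$

Finally, take a smooth real variety that maps smoothly to the stack of bundles and has a real point representing $W^0$. The usual open subset of a Quot scheme will do. A small ball around this point in the real locus is not covered by countably many subvarieties of positive codimension.
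\end{proof}

\begin{prop}\label{Q}
Let $W$ be as in Lemma \ref{general}, and put $Q=Q(W)$.
\begin{itemize}
\item[(a)] $Q$ is a closed manifold of dimension $\kappa+r^2(g-1)$, and $I_\delta(\alpha)=\int_Q\alpha$.
\item[(b)] The map $H^*(B)\to H^*(Q)$ is surjective.
\item[(c)] A class in $H^i(B)$ with $i\leq\kappa/r-r$ vanishes on $Q$ if and only if it vanishes on $B_{ss}$.
\item[(d)] If $\gcd(r,d)=1$, then $Q$ is the $\R P^{\kappa-1}$-bundle $P(\Hom(\E_0,W)^\tau)$ over $M$, with tautological family $\E_0\otimes\mathcal O(-1)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) By (i), every $E\in Q$ is semistable. By (ii), $\Ext^1(E,W/E')=0$ for all $E,E'\in Q$. The derivative of the section of $\V$ is the natural map
$$\Hom(E,W(D)/E)\to\Hom(E,W(D)/W),$$
whose cokernel lies in $\Ext^1(E,W/E)=0$. So the section is transverse and $I_W=\int_Q$. Now apply Lemma \ref{deform}. The dimension is given by (\ref{tvir}).

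(b) The spaces $\Hom(E,W/E')^\tau$ form a vector bundle of rank $\dim Q$ over $Q\times Q$. Its tautological section vanishes exactly on the diagonal. It is transverse there, because its derivative along the first factor is the identification $T_EQ=\Hom(E,W/E)^\tau$. The class of the diagonal is therefore
\begin{equation}\label{diag}
\Delta=w_{\dim Q}\big(\ind(E^*\otimes W)-\ind(E^*\otimes E')\big),
\end{equation}
which is pulled back from $H^*(B)\otimes H^*(B)$. The K\"unneth components of the diagonal span $H^*(Q)$.

(c) The family on $Q$ is semistable, which gives one implication. For the other, consider the vector bundle $\Hom(\E,W)^\tau\to B_{ss}$, which has rank $\kappa$ by (ii). Let $\mathcal H$ be the open subset of injective sheaf maps. Taking images defines a map $\mathcal H\to Q$ under which the tautological family pulls back to $\E$. It thus suffices to show that $H^i(B_{ss})\to H^i(\mathcal H)$ is injective.

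Fix a semistable $E$. Let $E'$ and $E''$ be the kernel and image of a nonzero, non-injective map $E\to W$, and let $r''$ be the rank of $E''$. Semistability and (i) force both to be semistable of slope $\mu$. By (ii), $\dim\Hom(E'',W)=\kappa r''/r$. The possible kernels form a Quot scheme of dimension at most $(r-r'')r''$, since this bounds $\dim\Hom(E',E'')$. So these maps have codimension at least
$$(r-r'')(\kappa/r-r'')\geq\kappa/r-r+1\geq i+1$$
in $\Hom(E,W)$, and so does the zero map. The same bound holds for the real points. Hence the fibres of $\mathcal H\to B_{ss}$ are $(i-1)$-connected.

An open subset of a vector bundle is a Serre microfibration, and a Serre microfibration with $(i-1)$-connected fibres is an $i$-connected map \cite[Prop.~2.6]{GR}. Such a map is injective on $H^i$.

(d) Now no bundle of rank less than $r$ has slope $\mu$. So every nonzero map $E\to W$ with $E\in M$ is injective. The real automorphism group of $E$ is $\R^*$, and the claim follows.
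\end{proof}

\section{Localization}\label{sec:loc}

This section proves (\ref{VI}). Admissibility is not needed.

\subsection{The fixed loci}

The group $G=(\Z/2)^N$ acts on (\ref{split}) by signs, and $H^*(BG)=\F_2[s_1,\dots,s_N]$. The construction of $I_{W^0}$ is equivariant. It gives $I^G_\delta(\alpha)\in\F_2[s_1,\dots,s_N]$ with constant term $I_\delta(\alpha)$. Take $D$ so large that $\deg W_j(D)-\deg W_i>2g-2$ for all $i,j$.

A subsheaf fixed by $G$ has the form $\bigoplus_{i\in J}L_i$, where $|J|=r$ and $L_i\subset W_i(D)$ is a line bundle of some type $\delta_i$. A fixed component can meet $Q(W^0)$ only if $\deg L_i\leq\deg W_i$ for all $i\in J$. Such a component is the compact product $\prod_{i\in J}P_i$ of the projective bundles
$$P_i=P\big(\Hom(L_0,W_i(D))^\tau\big)\to M(1,\delta_i).$$
The fixed part of $\V$ on it is the sum of the bundles $\V_i=\Hom(L_i,W_i(D)/W_i)^\tau$.

Twisting a family of line bundles by $\mathcal O(o+\sigma o)$ adds its fibre at $o$ to the index. By (\ref{dual}), the bundle $\ind(L^*\otimes W_j)$ therefore has total Stiefel--Whitney class $(1+c)^{m_j}w(\ind L)^{-1}$, and its rank is $2m_j-\chi(L)$. If $s$ denotes both an $\R$-line bundle and its class, then after inverting $s$,
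\begin{equation}\label{euler}
e\big(\ind(L^*\otimes W_j)\otimes s\big)^{-1}=(c+s^2)^{-m_j}\,(x+s)[\delta].
\end{equation}

\begin{lem}\label{segre}
For $\varphi\in H$,
$$\int_{P_i}e(\V_i)\,\varphi(L_i)=\Res_{c=0}\Tr\big(\varphi\cdot c^{-m_i}\,x[\delta_i]\big)\,dc.$$
If $\deg L_i>\deg W_i$, then $c^{-m_i}x[\delta_i]$ has no pole.
\end{lem}

\begin{proof}
We have $L_i=L_0\otimes\mathcal O(-1)$, so $\zeta:=x_1$ is the class of $\mathcal O(-1)$. For a vector bundle $A$, integration along the fibres of $P(A)$ amounts to dividing by $e(A\otimes\zeta)$ and taking the coefficient of $\zeta^{-1}$. Here $A\otimes\zeta-\V_i=\ind(L_0^*\otimes W_i)\otimes\zeta$. By (\ref{euler}), the integral is the coefficient of $\zeta^{-1}$ in
$$\int_{M(1,\delta_i)}\varphi\cdot c^{-m_i}x[\delta_i].$$
Write $x_k=\zeta+(x_k+x_1)$ and $c=\zeta^2$. Among the square-free monomials times powers of $c$, only $c^{-1}x_1\cdots x_nb_1\cdots b_{2\hg}$ contributes, and it contributes $1$. This proves the formula.

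If $\deg L_i>2(m_i+g-1)$, then $\hd_i-g-m_i\geq0$, so there is no pole by (\ref{bracket}).
\end{proof}

Put $\Pi(x)=\prod_j(x+s_j)$ and $K(c)=\prod_j(c+s_j^2)^{-m_j}$. Let $\alpha_{(\delta_i)}\in H^{\otimes r}$ be the restriction of $\alpha$ to sums of line bundles of types $\delta_i$. For the moment, let $c_i$ denote the variable $c$ in the $i$th factor.

\begin{prop}\label{residue}
For every $\alpha\in H^*(B)$,
$$I_\delta^G(\alpha)=\sum_{|J|=r}\ \sum_{\sum\delta_i=\delta}\ \Res_{c_i=s_i^2}\ \Tr^{\otimes r}\Big(\alpha_{(\delta_i)}\prod_{i\in J}\Pi[\delta_i]\Big)\frac{\prod_{i\in J}K(c_i)\,dc_i}{\prod_{i<j}(c_i+c_j)^{g-1}},$$
where all indices $i,j$ range over $J$.
\end{prop}

\begin{proof}
Apply (\ref{ABBV}) to $\alpha\,e_Q$. The component $\prod P_i$ contributes the integral of $\alpha\prod e(\V_i)$ divided by the Euler class of the moving part of (\ref{tvir}).

Equivariantly, the tautological family on this component is $\bigoplus L_i\otimes s_i$. Use the classes of $L_i\otimes s_i$ as the variables in the $i$th factor. They are obtained from those of $L_i$ by $x_k\mapsto x_k+s_i$. By (\ref{dual}), the moving part of $\ind(E^*\otimes E)$ contributes $\prod_{i<j}(c_i+c_j)^{1-g}$. By (\ref{euler}), the moving part of $\ind(E^*\otimes W^0)$ contributes
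$$\prod_{i\in J}\ \prod_{j\neq i}(c_i+s_j^2)^{-m_j}(x+s_j)[\delta_i],\qquad 1\leq j\leq N.$$
Expand these factors in powers of $c_i+s_i^2$ and apply Lemma \ref{segre} to each $P_i$. Since $\Tr$ commutes with the shift by $s_i$, this supplies the missing factors $j=i$ and moves the residue to $c_i=s_i^2$. By the last statement of the lemma, terms with some $\deg L_i>\deg W_i$ vanish and may be included.
\end{proof}

\subsection{Summing over types}

\begin{proof}[Proof of (\ref{VI})]
The class $\Theta$ is multiplicative under direct sums. By Proposition \ref{line}, its value on line bundles of type $\delta$ is
$$\Theta_\delta=u_0[\delta]\prod_{\substack{k\leq a\\ \eps_k=0}}u_k(x_k)\prod_{\eps_k=1}v_k(x_k)\prod_{a<k\leq n}(u_kv_k)(x_k)\prod_{l\leq2\hg}u_{n+l}^2(1+\psi_lb_l).$$
Put $F_s=\Pi u_0$ and $Y(c)=F_s^2$, so that $dY/dc=(F_s')^2$. The coefficient of $x_k$ in $h(x_k)$, over polynomials in $c$, is $h'$. Hence (\ref{bracket}) gives
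\begin{equation}\label{trace}
\begin{split}
\Tr\big(\Theta_\delta\,\Pi[\delta]\big)=Y^{\hd-g}&\prod_{\substack{k\leq a\\ \eps_k=0}}(F_su_k)'\prod_{\eps_k=1}v_k'\prod_{a<k\leq n}(F_su_kv_k)'\\
&\times\prod_{k>n}u_k^2\ \prod_{l\leq\hg}\big((F_s')^2+Y\psi_l\psi_{l+\hg}\big).
\end{split}
\end{equation}

Over $R\otimes\F_2(s)$, the function $Y$ is a local coordinate at $c=s_i^2$. Let $c_i(q)$ be the solution of $Y=q$ with $c_i(0)=s_i^2$. For a Laurent series $\varphi$ at $s_i^2$, expanding $\varphi\,dc$ in the forms $Y^j\,dY$ shows that
\begin{equation}\label{lagrange}
\sum_{\hd\in\Z}q^{-\hd}\Res_{c=s_i^2}\varphi\,Y^{\hd}\,dc=\frac{q\,\varphi}{(F_s')^2}\bigg|_{c=c_i(q)}.
\end{equation}
Multiply Proposition \ref{residue} by $z^\delta=\prod z^{\delta_i}$ and sum over $\delta$. Each $\delta_i$ now runs freely over all pairs $(\hd,\eps)\in\Z\times\{0,1\}^a$. Apply (\ref{lagrange}) in each variable and sum (\ref{trace}) over $\eps$. This gives
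\begin{equation}\label{eqVI}
\sum_\delta I_\delta^G(\Theta)z^\delta=\sum_{|J|=r}\ \prod_{i\in J}Z_s(c_i(q))\prod_{i<j}\big(c_i(q)+c_j(q)\big)^{1-g},
\end{equation}
where $Z_s$ is (\ref{Z}) with $F_s$ in place of $F$ and $K$ in place of $c^{-m}$.

It remains to put $s=0$. Modulo the nilpotent maximal ideal of $R$, the polynomial $Y-q$ equals $\prod_j(c+s_j^2)-q$. Hence $Y-q$ is a unit times a monic polynomial of degree $N$ over $R[s,q]$. Let $\mathfrak d\in\F_2[s,q]$ be $q$ times the discriminant of $\prod_j(c+s_j^2)-q$. After inverting $\mathfrak d$, the splitting algebra of the monic polynomial is a Galois extension. The differences of the roots are units in it, and so are the values of $F_s'$ and of $c+s_j^2$ at the roots.

The right side of (\ref{eqVI}) is symmetric in the roots. It is therefore the image of an element $\Phi/\mathfrak d^{\,\ell}$, with $\Phi\in R[s,q,z]$, whose formation commutes with base change. Thus
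$$\mathfrak d^{\,\ell}\sum_\delta I^G_\delta(\Theta)z^\delta=\Phi.$$
This is an identity of Laurent series in $q$ whose coefficients are polynomials in $s$, so we may set $s=0$. Since $N$ is odd, $\mathfrak d(0,q)=q^N$ is invertible. By base change, $\Phi/\mathfrak d^{\,\ell}$ specializes to the right side of (\ref{VI}).
\end{proof}

\section{Cohomology rings of moduli spaces}\label{sec:rings}

\begin{proof}[Proof of Theorem \ref{thmB}]
Formula (\ref{VI}) has just been proved. By Proposition \ref{Q}(a),(b) and Poincar\'e duality, $\alpha$ vanishes on $Q$ exactly when $I_\delta(\alpha\beta)=0$ for all $\beta$. Part (a) now follows from Proposition \ref{Q}(c).

For (b), the family $\E_0$ defines a section of $B_{ss}\to M$. Pull-back by a section is surjective, so the tautological classes of $\E_0$ generate $H^*(M)$. By Proposition \ref{Q}(d), $\nu$ restricts to the generator on each fibre $\R P^{\kappa-1}$ of $Q\to M$, and $\alpha^0|_Q$ is the pull-back of $\alpha(\E_0)$. Integrating along the fibres gives the formula.
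\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(b)]
Suppose that $\alpha$ vanishes on sums of line bundles. Then so does $\alpha\beta$ for every $\beta$, and Proposition \ref{residue} gives $I_\delta(\alpha\beta)=0$ for all $(N,m)$. By Theorem \ref{thmB}(a), $\alpha$ vanishes on $B_{ss}$. This holds in every rank and type.

Each Harder--Narasimhan stratum of $B$ is homotopy equivalent, by direct sum, to a product $\prod B_{ss}(r_i,\delta_i)$ \cite[Thm.~2.2]{B14}. The pull-back of $\alpha$ to $\bigotimes H^*(B(r_i,\delta_i))$ is killed by the tensor product of the restrictions to sums of line bundles. So it is a sum of tensors, each having one factor in the kernel of the corresponding restriction. By the first paragraph, $\alpha$ vanishes on every stratum. The Euler classes of the normal bundles of the strata are not zero divisors \cite[Lemma 3.2]{B14}, so induction with the Thom--Gysin sequence gives $\alpha=0$.
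\end{proof}

\begin{proof}[Proof of Corollary \ref{spin}]
On a sum of line bundles, (\ref{dual}) gives
$$w(-\ind\End\E)=\prod_{i<j}(1+c_i+c_j)^{g-1}=c(\wedge^2\E_o)^{g-1}.$$
By Theorem \ref{thmA}(b), the outer terms are equal in $H^*(B)$. We have $TM=\R-\ind\End\E_0$. The restriction of $\mathbb U$ to $\Sigma\times M$ differs from $\E_0$ by a complex line bundle pulled back from $M$, and such a twist does not change the mod $2$ Chern classes of $\wedge^2$. This proves the formula.

In particular $w_1(TM)=0$, and $w_2(TM)$ is the restriction of $(g-1)(r-1)c_1(\mathbb U_o)$. A fibre of the determinant map $M\to M(1,\delta)$ has trivial normal bundle in $M$, so the same statements hold for it.
\end{proof}

\begin{remark}
The diagonal class (\ref{diag}) produces a spanning set of relations. Put $\pi(\alpha)=(I_\delta\otimes\mathrm{id})\big((\alpha\otimes1)\Delta\big)\in H^*(B)$. This class depends only on $\alpha|_Q$, and it agrees with $\alpha$ on $Q$. So in degrees at most $\kappa/r-r$, the classes $\alpha+\pi(\alpha)$ are exactly the relations of $H^*(B_{ss})$.
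\end{remark}

\begin{remark}\label{fixeddet}
Let $\gcd(r,d)=1$, and let $M'\subset M$ be a fibre of the determinant. The restriction $H^*(M)\to H^*(M')$ is surjective by \cite[Thm.~1.1 and \S2]{B17}. The class dual to $M'$ is $\prod_{k\geq2}(x_k+x_1)\prod_lb_l$, evaluated on $\det\E_0$. So Theorem \ref{thmB} also determines the ring $H^*(M')$.
\end{remark}

\subsection{An example}\label{example}

Let $g=2$, $a=3$, $r=2$, with $d$ odd. Up to relabelling the circles, $\eps$ is $(1,1,1)$ or $(1,0,0)$. In both cases $M'$ is a $3$-manifold with Betti numbers $1,3,3,1$.

Put $h_k=w_{1,k}$ and $p_k=\bar w_{2,k}$, and take $\nu=p_1$. On a sum of two line bundles with parities $\eps^1$ and $\eps^2$,
$$h_k=x_{1,k}+x_{2,k},\qquad h_k^2=c_1+c_2,\qquad p_k=\eps^2_kx_{1,k}+\eps_k^1x_{2,k}.$$
By (\ref{indL}) and Theorem \ref{thmA}(b), $f_1=\sum_kp_k+\sum_{\eps_k=0}h_k$. So $H^1(M')$ has basis $h_1$, $p_2+\eps_2\nu$, $p_3+\eps_3\nu$. The class dual to $M'$ is $(h_1+h_2)(h_1+h_3)$.

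Let $\alpha$ be a cubic monomial in this basis, multiplied by $(h_1+h_2)(h_1+h_3)\nu^{\kappa-1}$. No index classes occur, so we take $u_0=1$. By homogeneity we may set $q=1$. Then (\ref{VI}) reads
$$\sum_{\{c_1,c_2\}}\frac{(c_1c_2)^{1-m}}{c_1+c_2}\sum_{\eps^1+\eps^2=\eps}\Tr^{\otimes2}\Big(\alpha\prod_{\eps^i_k=0}x_{i,k}^N\Big),$$
summed over pairs of distinct $N$th roots of unity. Here $\kappa$ is odd, $\kappa\equiv4m\pmod N$, and $4<\kappa<N$, so $N$ divides neither $m$ nor $m-1$. Also $\sum_{c_1\neq c_2}(c_1/c_2)^j=1$ whenever $N\nmid j$.

For $\eps=(1,1,1)$ and the product of the three basis elements, the inner sum is $(c_1^{2m}+c_2^{2m})(c_1^{-1}+c_2^{-1})$. Hence
$$\int_{M'}h_1(p_2+\nu)(p_3+\nu)=\sum_{c_1\neq c_2}(c_1/c_2)^m=1.$$

For $\eps=(1,0,0)$ and $k=2,3$, terms with $\eps_k^1=\eps_k^2=1$ vanish, because no polynomial in $h_k$ contains $x_{1,k}x_{2,k}$. In the remaining terms $p_2=p_3=0$. So only $h_1^3$ can contribute, and
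$$\int_{M'}h_1^3=\sum_{c_1\neq c_2}\big((c_1/c_2)^m+(c_1/c_2)^{m-1}\big)=0.$$

Thus the first ring has a nonzero triple product and the second has none. This agrees with \cite{BH}, where the two manifolds are identified as $T^3$ and $\#_3(S^1\times S^2)$.

\appendix

\section{Review of mod 2 localization}

Let $G=(\Z/2)^N$ act smoothly on a manifold $X$. Let $Q\subset X$ be compact and invariant, and let $\gamma\in H_G^*(X,X\setminus Q)$. Then, in the fraction field of $H^*(BG)$,
\begin{equation}\label{ABBV}
\int_X\gamma=\sum_P\int_P\frac{\gamma|_P}{e_G(N_P)},
\end{equation}
where $P$ runs over the components of $X^G$ that meet $Q$, and $N_P$ is the normal bundle. For closed $X$ this is the usual integration formula \cite{KS,AP}. In general, choose a compact invariant submanifold with boundary that is a neighbourhood of $Q$. Extend $\gamma$ by zero to its double and apply the closed case.

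\begin{thebibliography}{ACGH85}

\bibitem[AB83]{AB} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem[ACGH85]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem[AP93]{AP} C.~Allday and V.~Puppe, \emph{Cohomological methods in transformation groups}, Cambridge University Press, 1993.

\bibitem[Bai14]{B14} T.~Baird, \emph{Moduli spaces of vector bundles over a real curve: $\Z/2$-Betti numbers}, Canad. J. Math. \textbf{66} (2014); numbering as in arXiv:1207.4960.

\bibitem[Bai16]{B16} T.~Baird, \emph{Cohomology of the moduli space of rank two, odd degree vector bundles over a real curve}, SIGMA \textbf{12} (2016), 072.

\bibitem[Bai17]{B17} T.~Baird, \emph{Moduli spaces of vector bundles with fixed determinant over a real curve}, arXiv:1703.00778.

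\bibitem[Bea95]{Be} A.~Beauville, \emph{Sur la cohomologie de certains espaces de modules de fibr\'es vectoriels}, in Geometry and analysis (Bombay, 1992), Tata Institute, 1995.

\bibitem[BH18]{BH} T.~Baird and S.~Hu, \emph{The moduli space of real vector bundles of rank two over a real hyperelliptic curve}, arXiv:1811.12876.

\bibitem[BHH10]{BHH} I.~Biswas, J.~Huisman and J.~Hurtubise, \emph{The moduli space of stable vector bundles over a real algebraic curve}, Math. Ann. \textbf{347} (2010), 201--233.

\bibitem[DN26]{DN} L.~Dal Molin and F.~Neumann, \emph{Cohomology of the moduli stacks of real vector bundles on type I real algebraic curves}, arXiv:2605.30298.

\bibitem[ES93]{ES} G.~Ellingsrud and S.~A. Str\o mme, \emph{Towards the Chow ring of the Hilbert scheme of $\mathbb P^2$}, J. Reine Angew. Math. \textbf{441} (1993), 33--44.

\bibitem[GR18]{GR} S.~Galatius and O.~Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. I}, J. Amer. Math. Soc. \textbf{31} (2018), 215--264.

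\bibitem[JK98]{JK} L.~Jeffrey and F.~Kirwan, \emph{Intersection theory on moduli spaces of holomorphic bundles of arbitrary rank on a Riemann surface}, Ann. of Math. \textbf{148} (1998), 109--196.

\bibitem[KS79]{KS} C.~Kosniowski and R.~E. Stong, \emph{$(\Z_2)^k$-actions and characteristic numbers}, Indiana Univ. Math. J. \textbf{28} (1979).

\bibitem[Lan83]{La} H.~Lange, \emph{Zur Klassifikation von Regelmannigfaltigkeiten}, Math. Ann. \textbf{262} (1983), 447--459.

\bibitem[LS13]{LS} C.-C.~M. Liu and F.~Schaffhauser, \emph{The Yang--Mills equations over Klein surfaces}, J. Topol. \textbf{6} (2013); arXiv:1109.5164.

\bibitem[Mar07]{Ma} A.~Marian, \emph{On the intersection theory of Quot schemes and moduli of bundles with sections}, J. Reine Angew. Math. \textbf{610} (2007); arXiv:math/0601275.

\bibitem[MO07a]{MO1} A.~Marian and D.~Oprea, \emph{Virtual intersections on the Quot scheme and Vafa--Intriligator formulas}, Duke Math. J. \textbf{136} (2007); arXiv:math/0505685.

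\bibitem[MO07b]{MO2} A.~Marian and D.~Oprea, \emph{Counts of maps to Grassmannians and intersections on the moduli space of bundles}, J. Differential Geom. \textbf{76} (2007); arXiv:math/0602335.

\bibitem[Sch12]{Sch} F.~Schaffhauser, \emph{Real points of coarse moduli schemes of vector bundles on a real algebraic curve}, J. Symplectic Geom. \textbf{10} (2012), 503--534.

\bibitem[Tha92]{Th} M.~Thaddeus, \emph{Conformal field theory and the cohomology of the moduli space of stable bundles}, J. Differential Geom. \textbf{35} (1992), 131--149.

\bibitem[Wit92]{W92} E.~Witten, \emph{Two dimensional gauge theories revisited}, J. Geom. Phys. \textbf{9} (1992), 303--368.

\bibitem[Wit95]{W95} E.~Witten, \emph{The Verlinde algebra and the cohomology of the Grassmannian}, in Geometry, topology, and physics, International Press, 1995.

\end{thebibliography}

\end{document}
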